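# Optimal-Time Search in Packed Strings after Sublinear Deterministic Preprocessing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bille, Gørtz and Skjoldjensen index a text of length $n$ in $O(n)$ deterministic time and space. They count the occurrences of a packed pattern of length $m$ in time $O(m/\alpha+\log m+\log\log\sigma)$, where $\sigma$ is the alphabet size and $\alpha=\log_\sigma n$. We remove the $\log m$ term for every alphabet and reduce the space to $O(n/\alpha^{1-\varepsilon})$ words. When $\log\sigma\le\log^{1/2-\varepsilon}n$, we obtain the optimal query time $O(1+m/\alpha)$ after $O(n\log\sigma/\log^{1/2-\varepsilon}n)$ deterministic preprocessing. For binary texts, we prove that our space bound is necessary for optimal-time reporting, up to the value of $\varepsilon$.

## 1. Introduction

We use a word RAM with $\Theta(\log n)$-bit words. The text is $S\in[0,\sigma)^n$, where $2\le\sigma\le n^{O(1)}$. Strings are *packed*, with $\Theta(\alpha)$ letters per word, where $\alpha=\log_\sigma n$. For a pattern $P$ of length $m$:

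- Count returns the number occ of occurrences of $P$ in $S$.
- Locate lists the occurrences.
- Predecessor returns the position of the largest suffix of $S$ that is smaller than $P$.

Reading $P$ takes $\Theta(1+m/\alpha)$ time. All our algorithms are deterministic, and all bounds are worst-case.

### Previous results

| Index | Construction time | Words | Count time |
|---|---|---|---|
| Fischer, Gawrychowski [FG] | $O(n)$ | $O(n)$ | $O(m+\log\log\sigma)$ |
| Bille, Gørtz, Skjoldjensen [BGS] | $O(n)$ | $O(n)$ | $O(m/\alpha+\log m+\log\log\sigma)$ |
| Navarro, Nekrich [NN] | $\Omega(n)$, randomized | $O(n)$ | $O(1+m/\alpha)$ |
| Kempa, Kociumaka [KK23] | $O(n\min\{1,\log\sigma/\sqrt{\log n}\})$ | $O(n/\alpha)$ | $O(m/\alpha+\log^\varepsilon n)$ |

Earlier sublinear constructions [MNN, GHN] also have polylogarithmic additive terms in the query time. Recently, Kempa and Kociumaka [KK26a] obtained constant-time *access* to the suffix array and its inverse after sublinear preprocessing. Together with [KK23], this gives Locate in time $O(m/\alpha+\log^\varepsilon n+\mathrm{occ})$. The additive cost of the *search* remains.

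### New results

**Theorem 1.** Fix $0<\varepsilon<1/2$. From the packed text one can deterministically build, in time
$$O\!\left(n\cdot\min\left\{1,\ \frac{\log\sigma}{\log^{1/2-\varepsilon}n}\right\}\right),$$
an index of $O(n/\alpha^{1-\varepsilon})$ words with the following query times.

- **(a)** If $\log\sigma\le\log^{1/2-\varepsilon}n$, Count takes $O(1+m/\alpha)$ time and Locate takes $O(1+m/\alpha+\mathrm{occ})$ time.
- **(b)** For every $\sigma$, Count takes $O(1+m/\alpha+\log\log\sigma)$ time and Locate takes $O(\mathrm{occ})$ more.
- **(c)** For every $\sigma$, Predecessor takes $O(1+m/\alpha+\log m+\log\log\sigma)$ time.

This is at least as good as the main theorem of [BGS] in every parameter. For constant alphabets, Count and Locate are optimal, the space is $O(n\log^\varepsilon n)$ bits, and construction takes $O(n/\log^{1/2-\varepsilon}n)$ time. To our knowledge, even for binary texts, optimal query time was not previously known with any one of the following:

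- deterministic $O(n)$-time construction;
- $o(n)$-time construction, even randomized;
- $o(n)$ words of space on all texts.

Two parts of the theorem cannot be substantially improved.

**Theorem 2.** Consider deterministic indexes for binary texts in the cell-probe model with $\Theta(\log n)$-bit cells. Any stored copy of the text counts toward the space.

- **(a)** Suppose an index locates every uniquely occurring pattern of length at most $3\log n$ with $O(1)$ probes. Then it needs $\Omega(n\log^\gamma n)$ bits, for some constant $\gamma>0$ and infinitely many $n$.
- **(b)** With $n\log^{O(1)}n$ bits, Predecessor needs $\Omega(\log m)$ probes for some patterns of length $m=\Theta(\log n)$.

Part (b) is a simple consequence of [PT]. Part (a) is an analogue, for pattern search, of the lower bounds for ball inheritance [GL] and suffix array access [KK26b]. We prove it directly.

Our construction time is within a factor $\log^\varepsilon n$ of a known barrier. An optimal-time binary index built in $o(n/\sqrt{\log n})$ time would match $O(n/\log n)$ patterns of $O(\log n)$ bits against the text in that time. This would beat the best known bound for Dictionary Matching [KK25].

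We do not remove the $\log\log\sigma$ term for large alphabets. For $\sigma=n$, doing so would give a deterministic linear-time construction of constant-time dictionaries over a quadratic universe: write each key as two letters and a separator. No such construction is known to us.

### Method

As in [KK23], we anchor the pattern at a position of a synchronizing set. We then run backward search [FM] in long jumps, arranged like the skips in [Rao, CLP].

Ordinary backward search uses rank queries, which are as hard as predecessor search. We instead find *one* surviving suffix and recover its whole interval from an array of longest common prefixes. Belazzougui and Navarro [BN] avoid rank queries in a related way for single-letter steps.

Our jumps need dictionaries with more than $n$ keys in total. We therefore show how to build perfect hash tables deterministically in $o(1)$ time per short key.

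## 2. Preliminaries

Indices start at 0, and $n$ is sufficiently large. Put $L=\lfloor\log_2 n\rfloor$ and $\lambda=(\log L)^2$. We use lookup tables with $O(\sqrt n)$ entries. Additive costs of $\sqrt n\,L^{O(1)}$ are $o(n/\alpha)$, and we ignore them.

If $\sigma>n^{1/100}$, then $\alpha=\Theta(1)$ and Theorem 1 follows from [BGS]. So assume $\sigma\le n^{1/100}$.

Add a smallest letter $\bot$ and a largest letter $\top$, which occur in neither the text nor the query patterns. Encode the letters in order with $b=\Theta(\log\sigma)$ bits each, with $\bot=0^b$. Recoding takes constant time per word by table lookup. Put $\tau=\lfloor L/(20b)\rfloor=\Theta(\alpha)$.

Let SA be the suffix array of $S$ and ISA its inverse. We use the following known results.

**F1** [BGS, Theorem 1 and Lemma 3]. A text can be indexed in linear deterministic time and space so that Predecessor takes $O(1+m/\alpha+\log m+\log\log\sigma)$ time. Also, given constant-time access to SA and to longest common prefixes of suffixes, a packed pattern can be binary searched among $k$ consecutive entries of SA in $O(1+m/\alpha+\log k)$ time.

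**F2** [KK26a, Theorems 1.1 and 1.2]. In $O(n\min\{1,b/\sqrt L\})$ deterministic time one can build a structure of $O(n/\alpha^{1-\varepsilon})$ words that returns any entry of SA or ISA in constant time.

**F3** [KK19]. After $O(n/\alpha)$ deterministic preprocessing, the length of the longest common prefix of two suffixes is available in constant time. In the same time one can build a set of $O(n/\tau)$ positions in $[0,n-2\tau]$, called *anchors*, with two properties.

- *Consistency.* Whether $i\in[0,n-2\tau]$ is an anchor depends only on $S[i..i+2\tau)$.
- *Density.* For $0\le i\le n-3\tau+1$, the interval $[i,i+\tau)$ has no anchor if and only if $S[i..i+3\tau-1)$ has a period of at most $\tau/3$.

**F4** [Ruž, Theorem 3]. On a word RAM, a dictionary for $k$ one-word keys, with $O(k)$ words and constant lookup time, can be built deterministically in $O(k(\log\log k)^2)$ time.

**F5** [HPV]. A computation of $t$ steps of a fixed multitape Turing machine, including reading its packed input and writing its output, can be simulated in $O(1+t/L)$ time. To do so, tabulate the effect of $cL$ steps on the cells within distance $cL$ of the heads, for a small constant $c$.

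## 3. Reduction to short anchored patterns

This section combines known tools. Let $\operatorname{rank}(P)$ be the number of suffixes smaller than $P$.

**Lemma 3.** Within the construction time and space of F2, we can compute $\operatorname{rank}(P)$ for any $\bot$-free string $P$ in $O(m/\alpha+\log L)$ time. If $m\le3\tau$, the time is $O(1)$.

*Proof.* Build F2 and F3. If $m>L^2$, binary search all of SA by F1. This takes $O(m/\alpha+L)=O(m/\alpha)$ time.

For shorter patterns, sample the suffixes whose ranks are multiples of $L^4$. Truncate them to at most $L^2$ letters, obtaining $U_0,U_1,\dots$. Index the text $\bot U_0\bot U_1\cdots$, of length $O(n/L^2)$, by F1. With each record $\bot U_j$, store the largest sampled rank whose truncation equals $U_j$.

Since $m\le L^2$, the following are equivalent:

- the $j$th sampled suffix is smaller than $P$;
- $U_j<P$;
- the suffix starting at record $j$ is smaller than $\bot P$.

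Suffixes starting at records with different truncations are ordered like those truncations. Thus Predecessor$(\bot P)$ identifies the last sampled suffix smaller than $P$, if there is one. Finish by binary search among $L^4$ entries of SA. Both steps take $O(m/\alpha+\log L)$ time.

Finally, tabulate the answers for the $O(n^{3/20})$ strings of length at most $3\tau$. ∎

The occurrences of $P$ occupy the interval $[\operatorname{rank}(P),\operatorname{rank}(P\top))$ of SA, which we call the *range* of $P$. By F2, Count and Locate reduce to finding the range or reporting that it is empty.

Predecessor is $\mathrm{SA}[\operatorname{rank}(P)-1]$ when the rank is positive. If $m>3\tau$, then $\log L=O(\log m+\log b)$. This proves Theorem 1(c).

If $\log\sigma>\log^{1/2-\varepsilon}n$, then $\log L=O(\log\log\sigma)$, so Lemma 3 proves the whole theorem for these alphabets.

It remains to prove (a), so assume from now on that $\log\sigma\le\log^{1/2-\varepsilon}n$. Put
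$$\ell=\lceil L\log L\rceil .$$
Lemma 3 is already optimal if $m<3\tau$ or $mb>\ell$. Assume therefore that $3\tau\le m\le\ell/b$.

Call a string of length $2\tau$ *marked* if it occurs at an anchor. In $O(n/\alpha)$ time, build a table that gives the first marked substring of each string of length less than $3\tau$. One lookup tests $\tau$ offsets of $P$. In $O(m/\alpha)$ time we thus find an offset $\delta$ such that $P[\delta..\delta+2\tau)$ is marked, or learn that none exists.

**Patterns with no marked substring.** Suppose such a pattern $P$ occurs in $S$. By density, each of its windows of length $3\tau-1$ has a period of at most $\tau/3$.

Let $p$ be the shortest period of the first window. We claim that $p$ is a period of $P$. Suppose $P[0..x)$ has period $p$, and the window ending at $x$ has period $q\le\tau/3$. Then
$$P[x]=P[x-q]=P[x-q-p]=P[x-p],$$
and the claim follows by induction.

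For every $\bot$-free $U$ of length $3\tau-1$ and every $m\in[3\tau,\ell/b]$, extend $U$ to length $m$ using its shortest period, and tabulate the range of the result. A query looks up the entry for its first window and its length. If that range is nonempty, it compares $P$ with one occurrence. It returns the range if they match, and reports no occurrence in all other cases.

**The remaining case.** We know an offset $\delta$ of a marked substring. By consistency, $i+\delta$ is an anchor for every occurrence $i$ of $P$. The next two sections handle this case.

## 4. Dictionaries and range search on packed keys

Fix
$$r=\lceil6/\varepsilon\rceil,\qquad B=\lfloor(L/20)^{1/r}\rfloor,\qquad G=B^r .$$
Then $G=\Theta(L)$, $2^G\le n^{1/20}$, and $2^B=L^{\omega(1)}$.

Consider a task on $k$ records of $O(u)$ bits, where $u=O(L)$. Call it *routine* if it can be done in $O(ku^2)$ Turing machine steps and also in $O(k)$ RAM steps. By F5, a routine task takes time
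$$O\big(1+k\min\{1,u^2/L\}\big)=O\big(1+ku/\sqrt L\big).\tag{1}$$

Extracting fields and attaching $O(u)$-bit counters are routine. So is stable sorting when $k\ge2^u$: use radix 2 on the Turing machine and radix $2^u$ on the RAM. We invoke (1) for sorting only with $u\le G$. Only $L^{O(1)}$ of those lists have fewer than $2^u$ records, and their cost is negligible.

### 4.1 Perfect hashing

We choose linear hash functions over $\mathbb F_2$ by conditional expectations, a standard approach to deterministic hashing (see [HMP]). The point is that each output bit costs only a linear number of *bit* operations.

A list of $k$ keys of $u$ bits is in *column form* if it is stored as $u$ consecutive $k$-bit strings, one for each bit position.

**Lemma 4.** Suppose $k$ distinct $u$-bit keys are given in column form. A further column divides the list into contiguous groups, each of which is sorted. In $O(ku)$ steps, a multitape Turing machine can find $z\in\mathbb F_2^u$ such that $\langle z,x\rangle\ne\langle z,y\rangle$ for at least half of the pairs $\{x,y\}$ lying in a common group. Within the same bound it can split the groups by $\langle z,x\rangle$, preserving the input format.

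*Proof.* Number the bits $1,\dots,u$ from the least significant. A pair in a common group has *level* $j$ if its highest differing bit is $j$. For such a pair,
$$\langle z,x\oplus y\rangle=z_j\oplus v(x)\oplus v(y),\qquad\text{where } v(x)=\bigoplus_{i<j}z_ix_i .$$
Once $z_1,\dots,z_{j-1}$ are fixed, exactly one value of $z_j$ separates the pair, and later choices do not matter. We choose $z_1,z_2,\dots$ in order, each time separating at least half of the pairs of that level.

A *$j$-run* is a maximal run of keys in one group that agree above bit $j$. Since groups are sorted, every level-$j$ pair lies in a $j$-run. The $u$-runs are the groups. The boundaries of the $(j-1)$-runs are those of the $j$-runs, together with the places where column $j$ changes. We compute all these boundary columns first, in $O(ku)$ steps.

To choose $z_j$, scan column $j$, its boundary column, and the column of values $v(x)$. In each run, count the number $c_{pq}$ of keys with $x_j=p$ and $v(x)=q$. The numbers of level-$j$ pairs of the run separated by $z_j=0$ and by $z_j=1$ are, respectively,
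$$c_{00}c_{11}+c_{01}c_{10}\qquad\text{and}\qquad c_{00}c_{10}+c_{01}c_{11}.$$
Add these to two running totals. After the scan, choose the value with the larger total and update the column $v$.

A run of length $g$ costs $O(g)$ steps for the binary counters and $O(\log^2(g+1))=O(g)$ steps for the products. Adding a $y$-bit number to a total costs $O(y)$ steps, plus a constant for each higher 1-bit cleared by the carry. The addition creates at most $y+1$ ones, so the carries are amortized. Hence each $j$ costs $O(k)$ steps. Columns are accessed in forward or reverse order, so moving between them costs $O(ku)$ in total.

Finally, stably partition the whole list by $\langle z,x\rangle$, one column at a time. The new groups are contiguous and sorted, and one more scan produces their boundaries. ∎

**Lemma 5.** Let $u=O(L)$. Given a packed list of $k$ distinct $u$-bit keys with $O(u)$-bit values, we can build a dictionary of $O(ku+L)$ bits with constant lookup time in $O(1+ku\lambda/\sqrt L)$ time.

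*Proof.* If $u>\sqrt L$, run F4 on a simulated RAM with $\Theta(u)$-bit words and store the result packed. This word size suffices because $k\le2^u$. The time is $O(k\lambda)$.

If $u\le\sqrt L$, we build the two-level table of [FKS] on a Turing machine. Sort the keys and convert them to column form, using $O(u)$ scans. Starting from one group, apply Lemma 4 for $\lceil\log k\rceil$ rounds. This gives a linear map into at most $2k$ buckets with at most $\binom k2/k<k/2$ colliding pairs. The bucket sizes therefore satisfy $\sum k_i^2\le2k$.

For each nonempty bucket separately, apply $2\lceil\log k_i\rceil$ rounds. Fewer than one colliding pair remains, so the resulting linear map is injective on the bucket. Its table has at most $4k_i^2$ slots, and its matrix has $O(k_iu)$ bits.

Store the matrices, the tables of keys and values, and a directory of $O(u)$-bit offsets and sizes. These occupy $O(ku)$ bits.

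Each key takes part in $O(u)$ rounds. Evaluating its hash values takes $O(u^2)$ steps, and the tables are written after radix sorting by these values. The total is $O(ku^2)$ steps. By F5 this is $O(1+ku^2/L)$ time, within the claimed bound.

A lookup evaluates two matrices of $O(u^2)=O(L)$ bits. Split each into $O(1)$ sets of rows with at most $L/4$ bits per set, and multiply each set by the key using a universal table. ∎

### 4.2 Finding a key in an interval

The next structure follows [ABR, BBPV]. What we add is its construction time.

**Lemma 6.** Let $B\le u=O(L)$. Given a sorted packed list of $k$ distinct $u$-bit keys, we can build a structure of $O(kuB+L)$ bits in $O(1+kuB\lambda/\sqrt L)$ time. Given $[x,y]$, it returns in constant time the index of some key in $[x,y]$, or reports that there is none.

*Proof.* For a prefix $Q$ of a key, let $J(Q)$ be the interval of indices of keys with prefix $Q$. These intervals correspond to the at most $2k-1$ nodes of the compacted binary trie. The prefixes with a given interval have lengths in $(p,q]$, where $q$ is the string depth of the node and $p$ is that of its parent. For the interval of all keys, put $p=-1$.

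Using Lemma 5, store $Q\mapsto J(Q)$ whenever, for some $j\in[0,r]$,
$$B^j\text{ divides }|Q|\quad\text{and}\quad |Q|-p\le B^{j+1}.$$
Encode $Q$ as the integer with binary expansion $1Q$.

There are $O(B)$ entries per node. The usual stack scan over the common prefix lengths of adjacent keys enumerates the nodes, each with $p$, $q$, its interval and its last key. Generating the entries is therefore a routine task on $O(kB)$ records. The time and space bounds follow.

For any string $Q$, let $Q_j$ be its longest prefix whose length is divisible by $B^j$. We claim that if $Q$ is a prefix of a key, then looking up $Q_0,\dots,Q_r$ returns $J(Q)$ at least once. Take the largest $j\le r$ with $|Q_j|>p$, so that $J(Q_j)=J(Q)$.

- If $j<r$, then $|Q_j|-p\le|Q_j|-|Q_{j+1}|<B^{j+1}$.
- If $j=r$, then $|Q_j|-p\le u+1\le B^{r+1}$.

In both cases $Q_j$ is stored, which proves the claim.

Now let $x<y$ have longest common prefix $Q$. If $[x,y]$ contains a key with prefix $Q0$, it contains the last such key. If it contains a key with prefix $Q1$, it contains the first such key. So perform the lookups for $Q0$ and $Q1$, and test the first and last key of every returned interval against $[x,y]$. If $x=y$, perform the lookups for $x$ itself. ∎

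### 4.3 Finding a symbol in part of a sequence

**Lemma 7.** Let $B\le s\le G$. Let $C[0..N)$, with $N\le n$, be a packed sequence of symbols of a common length of at most $s$ bits. Let $\pi(i)$ be the position of entry $i$ after stable sorting. In $O(NsB\lambda/\sqrt L)$ time we can build a structure of $O(NsB)$ bits that supports the following in constant time:

1. Given a symbol $c$ and an interval $I$, return $\pi(i)$ for some $i\in I$ with $C[i]=c$, or report that there is none.
2. Given $j$, return $\pi^{-1}(j)$.

*Proof.* Cut $C$ into blocks of $k=4^s$ entries. In each block, form the $3s$-bit keys $(C[i],\,i\bmod k)$, sort them, and apply Lemma 6. This fits the stated bounds.

For each symbol $c$ and block $\beta$, including an empty final block, store the number $F[c,\beta]$ of symbols smaller than $c$ in the block. Also store
$$R[c,\beta]=|\{i:C[i]<c\}|+|\{i<\beta k:C[i]=c\}|.$$
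There are $O(N/2^s+2^s)$ such pairs. Since $2^s=L^{\omega(1)}$, we can afford a word and a binary search for each, followed by prefix sums. If the key of index $\rho$ in block $\beta$ has symbol $c$, its position after stable sorting is
$$R[c,\beta]+\rho-F[c,\beta].\tag{2}$$

For query 1, split $I$ into whole blocks $\beta_1,\dots,\beta_2-1$ and at most two partial blocks. The whole blocks contain $c$ exactly when $R[c,\beta_1]<R[c,\beta_2]$. In that case return $R[c,\beta_1]$. In a partial block, the wanted keys form a numerical interval, so use Lemma 6 and (2).

For query 2, store an $N$-bit vector marking $R[c,\beta]$ for each pair such that $c$ occurs in block $\beta$. Store these pairs in the same order, and store prefix counts for the vector at every word boundary. Counting the marks up to $j$ gives $(c,\beta)$ in constant time. Then (2) gives $\rho$, and that key contains the position within the block. ∎

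## 5. Backward search with long jumps

Let $T$ be the bit encoding of $S$, extended by zeros in both directions. Let $N=O(nb/L)$ be the number of anchors. In this section we identify an anchor $i$ with its bit position $a=bi$.

For $0\le d\le\ell$, let $A_d$ list the anchors in lexicographic order of the infinite strings $T[a-d..)$. These strings are distinct because $\bot$ does not occur in $S$. We call $T[A_d[i]-d..)$ *string $i$ of $A_d$*. For a bit string $Q$, let $I_d(Q)$ be the interval of indices whose strings start with $Q$.

The list $A_0$ is in suffix order, so we obtain it in $O(N)$ time by radix sorting ISA values. It is the only list that the final index stores explicitly.

For $d'<d$, let $C[i]$ be the $d-d'$ bits preceding string $i$ of $A_{d'}$. Stably sorting $A_{d'}$ by $C$ gives $A_d$. If $\pi$ is this sorting permutation and $|c|=d-d'$, then
$$I_d(cQ)=\{\pi(i): i\in I_{d'}(Q),\ C[i]=c\}.\tag{3}$$

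### 5.1 The jumps

Let $t(d)$ be the largest of $1,B,\dots,B^r$ that divides $d$. For $d\ge1$, put $s(d)=\min\{B\,t(d),G\}$. The *parent* $d'$ of $d$ is the largest multiple of $s(d)$ smaller than $d$. These definitions give four properties.

1. $d-d'\le s(d)\le t(d')$.
2. If $G\nmid d$, then $(d-d')+t(d)\le s(d)$. Indeed, $d-d'$ is then a multiple of $t(d)$ smaller than $B\,t(d)=s(d)$.
3. Following parents from $d$ reaches 0 in at most $r+d/G$ steps. Each step increases $t$ until it equals $G$, and each later step subtracts $G$.
4. Every value has at most $rB$ children. Each power $B^j$ contributes at most $\ell$ to $\sum_{d=1}^{\ell}t(d)$. Hence $\sum t(d)=O(\ell)$ and $\sum s(d)=O(B\ell)$.

For each $d\in[1,\ell]$, let $C_d$ be the sequence in (3) for the jump from the parent of $d$ to $d$. Store Lemma 7 for $C_d$ with $s=s(d)$. By property 4, these structures take
$$O(N\ell B^2)\text{ bits}\qquad\text{and}\qquad O(N\ell B^2\lambda/\sqrt L)\text{ time}.\tag{4}$$

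We must also produce the sequences $C_d$. Let $D_d[i]$ be the $t(d)$ bits preceding string $i$ of $A_d$. Read $D_0$ from the text, and process $d=1,\dots,\ell$ in order.

- If $G\mid d$, then $C_d=D_{d-G}$. Compute $A_d$ explicitly from $A_{d-G}$ by counting sort, and read $D_d$ from the text. This takes $O(N)$ time.
- Otherwise, take the last $s(d)$ bits of each entry of $D_{d'}$, which is possible by property 1. The last $d-d'$ bits of these records form $C_d$. Stably sort the records by that field. By property 2, they also contain the preceding $t(d)$ bits, and these now form $D_d$.

The second case takes $O(Nt(d')/\sqrt L)$ time by (1). By property 4, the total is $O(N\ell B/\sqrt L)$, which is within (4).

### 5.2 From one index to the whole interval

**Lemma 8.** Within the bounds (4), we can support the following query in constant time. Given $d$, the length $|Q|\in[1,\ell]$, and one index $i\in I_d(Q)$, return $I_d(Q)$.

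*Proof.* Let $H_d[i]$ be the length of the longest common prefix of strings $i-1$ and $i$ of $A_d$, capped at $\ell$. Put $H_d[0]=H_d[N]=0$. Then $I_d(Q)=[i_1,i_2)$, where $i_1\le i$ and $i_2>i$ are the nearest indices whose $H_d$ values are smaller than $|Q|$.

Put $f=\lfloor\sqrt L\rfloor$. Any $f$ entries occupy $O(f\log\ell)=o(L)$ bits, so they can be processed by one table lookup.

*Computing the arrays.* Compute $H_0$ by direct comparison in $O(N\ell/L)$ time. The list $A_{d+1}$ is the stable partition of $A_d$ by the last bit of $D_d$. The first entry of each part gets value 0. If $i'<i$ are consecutive indices sent to the same part, the entry coming from $i$ gets value
$$\min\Big\{\ell,\ 1+\min_{i'<j\le i}H_d[j]\Big\}.$$
One scan computes both parts while keeping two running minima. Its state has $O(\log\ell)$ bits, so it can process $f$ entries per lookup. All the arrays together take $O(N\ell/\sqrt L)$ time and $O(N\ell\log\ell)$ bits.

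*Finding the nearest smaller value.* Over $H_d$, build eight levels of minima, each grouping $f$ entries of the level below. A top-level entry covers $\Theta(L^4)$ positions. For each top-level entry and each threshold in $[1,\ell]$, store the nearest top-level entry on either side whose value is below the threshold. For each $d$, this takes $O(N/f+N\ell/L^4)$ time and $O(N\log\ell)$ bits.

A query climbs the levels, testing up to $f$ siblings with one lookup. It follows at most one stored pointer and then descends in the same way. This takes constant time. ∎

### 5.3 The initial interval

**Lemma 9.** Within the bounds (4), we can compute $I_0(Y)$ in $O(1+|Y|/L)$ time for any bit string $Y$ with $|Y|\le\ell$.

*Proof.* For each multiple $q$ of $G$ in $[0,\ell)$, give index $i$ the key
$$\big(\varphi_q(i),\ T[A_0[i]+q\,..\,A_0[i]+q+G),\ i\big).$$
Here $\varphi_q(i)$ is the first index whose string shares its first $q$ bits with string $i$. It is found by scanning $H_0$. The keys have $O(L)$ bits and increase with $i$. Apply Lemma 6 to them. Over all $q$, this takes $O(N\ell B)$ bits and $O(N\ell B\lambda/\sqrt L)$ time.

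Read $Y$ in chunks of $G$ bits, starting from the interval $[0,N)$. Suppose $I_0(Y[0..q))$ is nonempty and starts at $i_0$. Let $c$ be the next chunk, which may be shorter if it is the last. The members of $I_0(Y[0..q)c)$ are exactly the indices whose keys start with $(i_0,c)$. This condition describes a numerical interval of keys. Lemma 6 finds a member if one exists, and Lemma 8 recovers the whole interval. ∎

### 5.4 Proof of Theorem 1(a)

Let $X$ be the bit encoding of $P$, so $|X|\le\ell$. Let $\Delta=b\delta$, where $\delta$ is the offset found in Section 3.

First compute $I_0(X[\Delta..))$ by Lemma 9. Then follow the chain of jumps from 0 to $\Delta$, maintaining $I_d(X[\Delta-d..))$.

For a jump from $d'$ to $d$, apply query 1 of Lemma 7 to the current interval and the symbol $X[\Delta-d\,..\,\Delta-d')$. By (3), it either returns a member of the next interval or shows that this interval is empty. In the first case, Lemma 8 recovers the interval. If any interval is empty, so is $I_\Delta(X)$, and we stop.

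The members of $I_\Delta(X)$ correspond bijectively to the occurrences of $P$. Every occurrence has an anchor at offset $\delta$, so it gives a member. Conversely, every member gives a match aligned to letter boundaries. The match cannot overlap the zero padding, because $P$ contains no $\bot$. Hence $\mathrm{occ}=|I_\Delta(X)|$.

If $\mathrm{occ}>0$, take the first index of $I_\Delta(X)$ and trace it back to $A_0$ with query 2 of Lemma 7. This gives the position $i$ of the smallest suffix starting with $P$. The range of $P$ is $[\mathrm{ISA}[i],\mathrm{ISA}[i]+\mathrm{occ})$.

Each jump takes constant time. By property 3 and Lemma 9, the query takes $O(r+|X|/G)=O(1+m/\alpha)$ time.

It remains to bound (4). We have $N\ell=O(nb\log L)$ and $\lambda\log L=O(B)$. Also $B^3\le L^{\varepsilon/2}\le\alpha^\varepsilon$, because $\alpha\ge\sqrt L$. The space is therefore $O(nb\,\alpha^\varepsilon)$ bits, or $O(n/\alpha^{1-\varepsilon})$ words. The construction time is $O(nb/L^{1/2-\varepsilon})$. The structures of Section 3 fit within the same bounds. This completes the proof of Theorem 1. ∎

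## 6. Lower bounds

Notation in this section is local. We describe texts over $\{0,1,\diamond\}$ in which no two $\diamond$ are adjacent. We make them binary by the code
$$0\mapsto000,\qquad1\mapsto010,\qquad\diamond\mapsto111.$$
The string $111$ then occurs only as the code of $\diamond$. So a pattern containing $\diamond$ has the same occurrences before and after encoding.

### Proof of Theorem 2(b)

Pătraşcu and Thorup [PT] show that predecessor search among $k$ keys of $3\lceil\log k\rceil$ bits needs $\Omega(\log\log k)$ probes, given $k\log^{O(1)}k$ cells of $\Theta(\log k)$ bits.

Concatenate the records $\diamond y$ over all keys $y$. If some key is smaller than $q$, then Predecessor$(\diamond q)$ is the start of the record of the largest such key. Otherwise it is not the start of a record. With a stored copy of the text, we read the answer in $O(1)$ further probes. Here $n=\Theta(k\log k)$ and $m=\Theta(\log k)$, which gives the bound. ∎

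### Proof of Theorem 2(a)

We use a ball-inheritance instance on a butterfly network (compare [GL]) and an encoding argument based on cell sampling [PTW].

**The texts.** Let $h$ be large and $N=2^h$. An instance consists of $h$ functions $f_0,\dots,f_{h-1}:\{0,1\}^{h-1}\to\{0,1\}$. It thus has $Nh/2$ freely chosen table entries. Extend each $x=x_1\cdots x_h$ to $2h$ bits by
$$x_{d+h+1}=x_{d+1}\oplus f_d(x_{d+2}\cdots x_{d+h}),\qquad 0\le d<h.\tag{5}$$
Put $W_d(x)=x_{d+1}\cdots x_{d+h}$ for $0\le d\le h$. Each step of (5) is invertible, so each $W_d$ is a bijection. Each table entry is therefore used by exactly two strings $x$.

The text concatenates the records $x_1\cdots x_h\diamond x_{h+1}\cdots x_{2h}$ in order of $x$. Its binary length is $n=3(2h+1)N$.

For $d\in[0,h]$ and $v\in\{0,1\}^h$, the *query* $(d,v)$ is the pattern obtained by inserting $\diamond$ after the first $h-d$ bits of $v$. Its binary length is at most $3\log n$. It occurs exactly once, in the record of the $x$ with $W_d(x)=v$. Each $x$ thus has $h+1$ queries, and the answer to any of them identifies $x$.

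**Setup.** Suppose the index has $M$ cells. We may assume $M\le Nh$, since otherwise we are done. Add one dummy cell for each $x$, and let every query finish by probing the dummy cell of its answer. Let the constant $t$ bound the number of probes, including this one. Hidden constants below may depend on $t$. Put
$$K=\lfloor h^{1/(t+1)}\rfloor,\qquad p=K^{-1/(2t)}.$$

Fix an instance. Call a cell *popular* if more than $h^3$ queries probe it. There are $O(N/h^2)$ popular cells, and no dummy cell is popular.

**Linked queries.** Fix $x$ and identify its queries with $d\in[0,h]$. Call a pair $d<d'$ *$i$-linked* if $d'-d\ge K^i$ and some unpopular cell is among the first $i$ probes of both queries. No pair is 0-linked. Because of the dummy cell, every pair at distance at least $K^t$ is $t$-linked.

Start with $V_0=[0,h]$. For $i=1,\dots,t$, take a maximal matching of $i$-linked pairs in $V_{i-1}$, and delete its endpoints to obtain $V_i$. Then $V_i$ contains no $i$-linked pair. In particular $|V_t|\le K^t=o(h)$. So for some $i$, depending on $x$, the $i$th matching has $\Omega(h)$ pairs.

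The *support* of a pair in this matching is the set of unpopular cells among the first $i-1$ probes of its two queries. It has at most $2t$ cells. Since $V_{i-1}$ has no $(i-1)$-linked pair, each cell belongs to at most $K^{i-1}$ supports.

Greedily select pairs whose supports are disjoint and whose left endpoints are at least $K^{i-1}$ apart. Each choice excludes $O(K^{i-1})$ pairs, so we select $\Omega(h/K^{i-1})$ of them.

Cut $[0,h]$ into $O(h/K^i)$ segments of length at most $K^i$, all but the last of exactly that length. Each contains at most $K$ selected left endpoints. Hence $\Omega(h/K^i)$ segments contain $\Omega(K)$ each.

**Sampling.** Sample every cell independently with probability $p$. A selected pair *survives* if its whole support is sampled. This has probability at least $p^{2t}=1/K$, independently for the selected pairs of one $x$. Thus each segment with $\Omega(K)$ left endpoints has a survivor with probability $\Omega(1)$. Keep one survivor from every segment that has one.

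Say that a kept pair $(d,d')$ *covers* the table entries used by $x$ in steps $d,\dots,d+K^i-1$ of (5). For a fixed $x$, each step is covered at most twice. Each entry is used by two strings $x$. So over all $x$, the expected number of distinct covered entries is $\Omega(Nh)$.

This number never exceeds $Nh/2$, so it is $\Omega(Nh)$ with constant probability. By Markov's inequality, some sample achieves this with only $O(p(M+N))$ cells. Fix such a sample. The total number of kept pairs is $O(Nh/K)$.

**Encoding the instance.** First write the addresses and contents of all sampled and popular cells. This takes $O(p(M+N)h)+o(Nh)$ bits.

The decoder simulates every query until it finishes or requests an unknown cell, and records all addresses requested. For a kept $i$-linked pair, the cells of the first $i-1$ probes of both queries are known. Their common unpopular cell therefore appears in both recorded lists.

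Next write the set of left queries of the kept pairs, as a subset of all $(h+1)N$ queries. For each, write which of its probes reaches the common cell. Also write the index of its partner among the at most $h^3$ queries whose recorded lists contain that cell. All this takes $O((Nh/K)\log h)=o(Nh)$ bits.

For each kept pair, the decoder now knows $d$, $d'$, $W_d(x)$ and $W_{d'}(x)$. Since $d'-d\le h$, these determine $x_{d+1}\cdots x_{d'+h}$. By (5), they determine the locations and values of all entries used by $x$ in steps $d,\dots,d'-1$. These include the covered entries.

Finally, write the entries that are still undetermined, in a fixed order. The encoding determines the instance and has length at most
$$Nh/2-\Omega(Nh)+O(p(M+N)h)+o(Nh).$$
There are $2^{Nh/2}$ instances, so $p(M+N)=\Omega(N)$. As $p\to0$, this gives $M=\Omega(N/p)$. The index therefore has $\Omega(Nh/p)=\Omega(n\log^\gamma n)$ bits, with $\gamma=1/(2t(t+1))$. ∎
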